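\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\g}{\mathfrak}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sP}{\mathscr P}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\U}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{The Capelli problem for $\GL(m|n)$\\ in every characteristic other than two}
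\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sahi and Salmasian proved over $\mathbb C$ that every $\gl(m|n)$-invariant differential operator on $W=\sS^2(\mathbb C^{m|n})$ is the image of a central element of the enveloping algebra, of the same order. We prove this abstract Capelli theorem for the supergroup $\GL(m|n)$ over every field of characteristic $p\ne2$, with no relation imposed between $p$, $m$, $n$ and the order. It is false for $p=2$.

We next show that for $p>2$ the operators invariant under the Lie superalgebra are generated by the image of the centre and by the $p$-centre of the Weyl superalgebra. Finally, we identify the algebra of eigenvalue polynomials with the Sergeev--Veselov algebra of shifted supersymmetric polynomials for $\theta=\frac12$. The proofs rest on a result in commutative algebra: all jet schemes of the equation $\Omega v=0$, where $\Omega$ is an alternating matrix of odd size, are Cohen--Macaulay.
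\end{abstract}

\section{Introduction}

The Capelli identity expresses an invariant differential operator on the space of matrices as the image of a central element of $\U(\gl(n))$. Howe and Umeda \cite{HU} asked for which multiplicity-free spaces $W$ the centre $\mathbf Z(\g g)$ of $\U(\g g)$ maps onto the algebra $\PD(W)^{\g g}$ of invariant differential operators. This is the \emph{abstract Capelli problem}. The companion \emph{eigenvalue problem}, which goes back to Kostant and Sahi \cite{KS}, concerns the spectrum of these operators.

For $\g g=\gl(m|n)$ and $W=\sS^2(\mathbb C^{m|n})$, Sahi and Salmasian \cite{SS} proved that
\begin{equation}\label{SSthm}
\PD^d(W)^{\g g}=\check\rho\big(\mathbf Z(\g g)\cap\U^d(\g g)\big)\quad\text{for every }d\geq0,
\end{equation}
where $\check\rho$ is the action on polynomials and $d$ bounds the order. For even $n$ they also related the spectrum to the shifted super Jack polynomials of Sergeev and Veselov \cite{SV}. This theory was extended to other simple Jordan superalgebras in \cite{ASS,SSS1,SSS2}. The underlying Chevalley and Harish-Chandra theorems are known for large classes of symmetric superspaces \cite{AHZ,RSS,RSSS}. All of these results are in characteristic zero.

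The goal of this paper is to remove that hypothesis from \eqref{SSthm}. There are two obstacles in characteristic $p$. First, the proof in \cite{SS} writes every invariant tensor in terms of permutations, and Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that this first fundamental theorem fails for $\GL(m|n)$ whenever $mn\neq0$ and $m+n\geq p$. Second, as soon as $m,n\geq2$ there are, for every odd $p$, invariant operators which are not reductions of invariant operators in characteristic zero (Remark \ref{new}). So the theorem cannot be obtained by reduction modulo $p$, even for large $p$.

Let $k$ be a field of characteristic $p\neq2$, let $G=\GL(m|n)$, and let $\PD(W)$ be the Weyl superalgebra of $W=\sS^2(k^{m|n})$. Our first main result, Theorem \ref{main}, states that
\[
\PD^d(W)^G=\check\rho\big(\U^d(\g g)^G\big)\quad\text{for all }m,n,d\geq0 .
\]
Here $\U(\g g)^G$ is contained in $\mathbf Z(\g g)$, and for $k=\mathbb C$ the statement is \eqref{SSthm}. The restriction on $p$ is necessary (Remark \ref{two}).

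Our second main result, Theorem \ref{lie}, treats invariance under $\g g$ alone, which for $p>0$ is a weaker condition. It says that \eqref{SSthm} remains true, including the bound on the order, once the central $p$-th powers in $\PD(W)$ are adjoined to the right hand side. Our third main result, Theorem \ref{HC}, concerns the spectrum. It identifies $\PD(W)^G$, as a filtered algebra, with the algebra over $k$ defined by the difference equations of Sergeev and Veselov.

The closest modular results known to us are the following. Grishkov, Marko and Zubkov \cite{GMZ} found generators of the algebra of supersymmetric polynomials in characteristic $p$. This is the parameter $\theta=1$, which belongs to the adjoint action, whereas our problem has $\theta=\frac12$. Levy \cite{Levy} extended Kostant--Rallis theory to good odd characteristic, which gives the invariant symbols when $mn=0$.

We now outline the paper. Section \ref{not} fixes notation. In Section \ref{sym} we find generators for an algebra $\Lambda$ of deformed symmetric polynomials. The three main theorems are proved in Sections \ref{cap}, \ref{liesec} and \ref{eig}. Appendix \ref{jets} contains the proof of Proposition \ref{CM}. Appendix \ref{other} proves the analogue of Theorem \ref{main} for the three other series of Jordan superalgebras of unbounded rank treated over $\mathbb C$ in \cite{SSS1}.

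The proof of Theorem \ref{main} goes as follows. Restriction to a slice embeds the invariant symbols in $\Lambda$, and the difficulty is to show that $\Lambda$ is generated by restrictions of invariants of $\g g$. By duality, this reduces to showing that the differential equation $2X'Y+XY'=0$, in two power series $X$ and $Y$, defines an integral scheme. In characteristic zero the truncations of this scheme are complete intersections. In characteristic $p$ the equations have additional syzygies. However, the equation says that $X$ stabilizes $Y$ in the coadjoint representation of the Witt algebra, so it has the form $\Omega v=0$ for an alternating $p\times p$ matrix $\Omega$. We prove that the jet schemes of $\Omega v=0$ are Cohen--Macaulay, and a dimension count finishes the argument.

Several ideas are borrowed. The duality between symmetric polynomials and quotients by coefficients of power series is in the style of Feigin and Stoyanovsky \cite{FS}. Lemmas \ref{inj} and \ref{der} adapt the usual arguments for Chevalley's theorem on superspaces \cite{AHZ,RSS}. The scheme $\Omega v=0$ itself was shown to be Cohen--Macaulay by Huneke and Ulrich \cite{HuUl}. For $3\times3$ matrices it is determinantal, and jets of determinantal varieties are studied in \cite{Jonov,XZ}. Lemma \ref{hankel} is a relative form of the classical filtration by Hankel minors; compare \cite{Conca}.

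We work over fields, and we do not know whether Theorem \ref{main} holds over $\mathbb Z[\frac12]$. We do not consider divided power operators. Since $\sP(W)$ is in general not completely reducible for $p>0$, the Capelli basis of \cite{SS} is not available, and Theorem \ref{HC} describes the algebra of all eigenvalue polynomials rather than a distinguished basis.

\section{Notation}\label{not}

Throughout, $k$ is a field of characteristic $p\geq0$ with $p\neq2$. Our theorems are insensitive to extension of scalars, so in the proofs we assume that $k$ is algebraically closed. When $p>0$, we write $B^p$ for the subalgebra of $p$-th powers of a commutative algebra $B$.

For a superspace $W$, let $\sS(W)$ be the free supercommutative algebra on $W$, and set $\sP(W):=\sS(W^*)$. The Weyl superalgebra $\PD(W)$ is generated by $W^*$ and the $\partial_w$, $w\in W$, subject only to the canonical commutation relations. It is filtered by the spaces $\PD^d(W)$ of operators of order at most $d$. The associated graded algebra
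\[
\cO:=\sP(W)\otimes\sS(W)
\]
is the algebra of functions on $M:=W\oplus W^*$. Set $O:=k[M_\ev]$. This is both a subalgebra and a quotient of $\cO$, and we denote the quotient map by $f\mapsto\bar f$.

Set $V:=k^{m|n}$, $\ell:=\lfloor n/2\rfloor$, $\g g:=\gl(V)$, $G:=\GL(V)$ and $G_\ev:=\GL(m)\times\GL(n)$. The $G$-invariants of a module are the vectors invariant under both $\g g$ and the algebraic group $G_\ev$. The standard filtration of $\U(\g g)$ is denoted by $\U^d(\g g)$. Except in Appendix \ref{other}, $W:=\sS^2(V)$. The action of $\g g$ on $W$ gives a filtered $G$-equivariant homomorphism $\check\rho:\U(\g g)\to\PD(W)$, with associated graded map $\sigma:\sS(\g g)\to\cO$.

Let $\mu:W\otimes W^*\to\g g$ be the $G$-equivariant map defined, with the usual sign rule, by
\[
2\str\big(\xi\,\mu(\alpha,\beta)\big)=\la\beta,\xi\cdot\alpha\ra\quad\text{for }\xi\in\g g .
\]
Up to signs, $\mu(\alpha,\beta)$ is the composite of $\beta:V\to V^*$ and $\alpha:V^*\to V$. We identify $\sS(\g g)$ with $\sP(\g g)$ by sending $\xi$ to the function $Z\mapsto-2\str(\xi Z)$. Then
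\begin{equation}\label{moment}
\sigma(F)(z)=F(\mu(z))\quad\text{for }F\in\sS(\g g),\ z\in M_\ev .
\end{equation}

\section{Deformed symmetric polynomials}\label{sym}

Let $A:=A_{m,\ell}:=k[x_1,\dots,x_m,y_1,\dots,y_\ell]^{S_m\times S_\ell}$, and set
\[
\Lambda:=\big\{f\in A\ :\ (2\partial_{x_i}+\partial_{y_j})f=0\text{ on the hyperplane }x_i=y_j,\text{ for all }i,j\big\}.
\]
This algebra contains the coefficients of
\[
b(t)=\sum_{d\geq0}b_dt^d:=\frac{\prod_{i=1}^m(1-x_it)}{\prod_{j=1}^\ell(1-y_jt)^2},
\]
and for $p>0$ it contains $A^p$. The goal of this section is to prove that these elements generate $\Lambda$. We need the following result, which is proved in Appendix \ref{jets}.

\begin{prp}\label{CM}
Let $h,L\geq1$. Let $T$ be the polynomial ring in the coefficients of a generic vector $v(u)$ of length $2h+1$ and of a generic alternating matrix $\Omega(u)$ of size $2h+1$, whose entries are polynomials in $u$ of degree less than $L$. Let $I\subset T$ be generated by the coefficients of $\Omega(u)v(u)$ modulo $u^L$. Then $I$ has height $2hL$ and $T/I$ is Cohen--Macaulay.
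\end{prp}

Let $X(s)=\sum_{i\geq0}X_is^i$ and $Y(s)=\sum_{i\geq0}Y_is^i$ be generic series. Write
\[
2X'Y+XY'=\sum_{d\geq1}r_ds^{d-1},\qquad r_d=\sum_{i+j=d}(2i+j)X_iY_j,
\]
and set $R:=k[X_i,Y_i:i\geq0]/(r_1,r_2,\dots)$.

\begin{prp}\label{domain}
The ring $R$ is an integral domain.
\end{prp}

\begin{proof}
After inverting $X_0$ we can replace the variables $Y_i$ by the coefficients of $C:=X^2Y$. Since $C'=X(2X'Y+XY')$, the relations become the linear equations $C'=0$. Thus $R[X_0^{-1}]$ is a domain, and it remains to show that $X_0$ is a nonzerodivisor in $R$. We do this for a sequence of rings $R_N$ with direct limit $R$.

\step1 Suppose that $p=0$, and set $R_N:=k[X_i,Y_i:i<N]/(r_1,\dots,r_{N-1})$. The locus $X_0\neq0$ has dimension $N+1$. At a point where $X$ has order $a\geq1$ and $Y$ has order $b$ we must have $a+b\geq N$, since otherwise $r_{a+b}=(2a+b)X_aY_b\neq0$. So the locus $X_0=0$ has dimension at most $N$. Hence $R_N$ is a complete intersection of dimension $N+1$, and $X_0$ is a nonzerodivisor.

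\step2 Suppose that $p=2h+1$. For $N=pL$ set $R_N:=k[X_i,Y_i:i<N]/(r_1,\dots,r_N)$; note that $r_N$ does not involve $X_N$ or $Y_N$. The derivation $d/ds$ is defined on $k[s]/(s^N)$, and the points of $R_N$ are the solutions of $2X'Y+XY'=0$ in this algebra. The kernel of $d/ds$ has dimension $L$, so the locus $X_0\neq0$ has dimension $N+L$.

Let $X$ have order $a$, where $1\leq a<N$. For $0\leq j\leq N-a$, the operator $Y\mapsto2X'Y+XY'$ sends $s^j$ to $(2a+j)X_as^{a+j-1}$ plus higher terms. At most $L$ of the numbers $2a+j$ are divisible by $p$, so its kernel has dimension at most $a-1+L$. These $X$ form a set of dimension $N-a$, and the locus $X=0$ has dimension $N$. Therefore the locus $X_0=0$ has dimension at most $N+L-1$. In particular, $(r_1,\dots,r_N)$ has height $N-L=2hL$.

\step3 Set $u:=s^p$. The algebra $k[s]/(s^N)$ is free over $k[u]/(u^L)$ with basis $1,s,\dots,s^{p-1}$. Let $\tau$ be the coordinate of $s^{p-1}$ in this basis, so that $\tau(f')=0$ for all $f$. The form
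\[
\Omega_Y(f,g):=\tau\big(Y(fg'-f'g)\big)
\]
is alternating and $k[u]$-bilinear, and integration by parts gives
\[
\Omega_Y(f,X)=\tau\big(f\,(2X'Y+XY')\big).
\]
Taking $f=1,s,\dots,s^{p-1}$, we see that $(r_1,\dots,r_N)$ is obtained from the ideal $I$ of Proposition \ref{CM} by substituting the matrix of $\Omega_Y$ for $\Omega$ and the coordinate vector of $X$ for $v$. By that proposition, $I$ is perfect of grade $2hL$. If the extension of a perfect ideal of grade $c$ to a noetherian algebra is proper and has grade at least $c$, then it is perfect \cite[Theorem 3.5]{BV}. By Step 2, the graded ring $R_N$ is therefore Cohen--Macaulay of dimension $N+L$. It is thus unmixed, and by Step 2 again $X_0$ is a nonzerodivisor.
\end{proof}

We denote the elementary symmetric polynomials by $e_i$. The case $p=0$ of the next theorem is due to Sergeev and Veselov; see \cite{SV}.

\begin{thm}\label{gen}
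The algebra $\Lambda$ is generated by the $b_d$ and, if $p>0$, by $e_1(x)^p,\dots,e_m(x)^p$.
\end{thm}

\begin{proof}
Give $X_i$ and $Y_i$ weight $i$. The formula
\[
\varphi\longmapsto f_\varphi:=\varphi\big(X(x_1)\cdots X(x_m)Y(y_1)\cdots Y(y_\ell)\big)
\]
identifies the dual of the space of polynomials of degree $m$ in the $X_i$, degree $\ell$ in the $Y_i$ and weight $d$ with the degree $d$ part of $A$. Indeed, the basis dual to the monomials goes to the monomial symmetric polynomials. Applying $2\partial_{x_1}+\partial_{y_1}$ and setting $x_1=y_1=s$ replaces $X(x_1)Y(y_1)$ by $2X'Y+XY'$. Hence $f_\varphi\in\Lambda$ if and only if $\varphi$ factors through $R$.

Let $H=1+H_1s+H_2s^2+\cdots$ be generic, let $\eta$ be a variable, and let $\zeta(s)$ be a generic series in $s^p$ (a single variable if $p=0$). Define a homomorphism $\psi$ from $R$ to the polynomial ring in these variables by
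\[
\psi(X)=\zeta H,\qquad\psi(Y)=\eta H^{-2}.
\]
In $R[Y_0^{-1}]$ the series $X\cdot(Y/Y_0)^{1/2}$ has zero derivative. So the substitution $\eta=Y_0$, $H=(Y/Y_0)^{-1/2}$, $\zeta=X/H$ factors the localization map $R\to R[Y_0^{-1}]$ through $\psi$. By Proposition \ref{domain}, $\psi$ is injective, and so its transpose is surjective. It follows that $\Lambda$ is spanned by the coefficients, with respect to the variables in $\zeta$ and $H$, of
\[
\prod_i\zeta(x_i)\cdot\Big(\prod_iH(x_i)\prod_jH(y_j)^{-2}\Big).
\]
The coefficients of the first factor are symmetric polynomials in the $x_i^p$, or constants if $p=0$. In the second factor substitute $H(s)=\prod_{a=1}^d(1-t_as)$, which turns it into $\prod_ab(t_a)$. Since $H_1,\dots,H_d$ remain algebraically independent, the coefficients of weight at most $d$ are linear combinations of products of the $b_j$.
\end{proof}

\section{The abstract Capelli problem for $W=\sS^2(V)$}\label{cap}

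The following lemma replaces symmetrization, which is not available when $p>0$. The map in its proof is known as the Koszul map, and its inverse as Olshanski's special symmetrization.

\begin{lem}\label{lift}
There is a filtered $G$-equivariant bijection $\kappa:\U(\g g)\to\sS(\g g)$, defined over $\mathbb Z$, which induces the identity on associated graded spaces. In particular, every element of $\sS^d(\g g)^G$ is the symbol of an element of $\U^d(\g g)^G$.
\end{lem}

\begin{proof}
For $\xi\in\g g$, let $l_\xi$ be multiplication by $\xi$ in $\sS(\g g)$, and let $D_\xi$ be the superderivation of $\sS(\g g)$ which sends $\xi'\in\g g$ to the matrix product $\xi\xi'$. Then $[D_\xi,l_{\xi'}]=l_{\xi\xi'}$ and $[D_\xi,D_{\xi'}]=D_{[\xi,\xi']}$. Hence $\xi\mapsto l_\xi+D_\xi$ is a representation of $\g g$. Set $\kappa(a):=a\cdot1$. This map is equivariant because the adjoint action respects the matrix product, and $\kappa(\xi_1\cdots\xi_d)$ is $\xi_1\cdots\xi_d$ plus terms of lower degree.
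\end{proof}

Fix a decomposition
\begin{equation}\label{dec}
V=U_1\oplus\dots\oplus U_m\oplus U_1'\oplus\dots\oplus U_\ell'\oplus U''
\end{equation}
with $\dim U_i=1|0$, $\dim U_j'=0|2$ and $\dim U''=0|n-2\ell$. Let $\beta_\circ\in W^*_\ev$ be an orthogonal sum of nondegenerate forms on the $U_i$ and $U_j'$ and the zero form on $U''$. The spaces $\sS^2(U_i)$ and $\sS^2(U_j')$ are even lines. Set
\[
\g c:=\Big\{(\alpha,\beta_\circ)\ :\ \alpha\in\bigoplus_i\sS^2(U_i)\oplus\bigoplus_j\sS^2(U_j')\Big\}\subset M_\ev .
\]
For $z\in\g c$, the operator $\mu(z)$ acts by a scalar $x_i$ on $U_i$, by a scalar $y_j$ on $U_j'$, and by zero on $U''$. We use these scalars as coordinates on $\g c$. Let $\gamma\in A$ be the product of all $x_i$, all $y_j$, and the discriminants of $x$ and of $y$. Let $\g c_\gamma\subset\g c$ be the locus $\gamma\neq0$.

\begin{lem}\label{even}
Restriction to $\g c$ identifies $O^{G_\ev}$ with $A$. The action map $G_\ev\times\g c_\gamma\to M_\ev$ is smooth, and its image is the locus where $\gamma\in O^{G_\ev}$ is nonzero.
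\end{lem}

\begin{proof}
The coefficients of $\det(1-t\mu|_{V_\ev})$ and of the power series $\det(1-t\mu|_{V_\od})^{1/2}$ are $G_\ev$-invariants, and they restrict to $\pm e_i(x)$ and $\pm e_j(y)$. Let $z\in\g c_\gamma$. The differentials of these invariants at $z$ vanish on $\g g_\ev z$ and have no common kernel on $T_z\g c$. The stabilizer of $z$ in $\g g_\ev$ commutes with $\mu(z)$, so it preserves \eqref{dec} and equals $\bigoplus_j\g{sl}(U_j')\oplus\gl(U'')$. Hence the codimension of $\g g_\ev z$ is
\[
m(m+1)+n(n-1)-(m^2+n^2)+3\ell+(n-2\ell)=m+\ell .
\]
Thus $M_\ev=\g g_\ev z\oplus T_z\g c$, and the action map is smooth. In particular it is dominant, so restriction is injective on $O^{G_\ev}$. The image contains $A$, and permuting the summands of \eqref{dec} shows that it equals $A$.

Now let $z=(\alpha,\beta)\in M_\ev$ satisfy $\gamma(z)\neq0$. The generalized eigenspaces of $\mu(z)$ in $V_\ev$ and in $V_\od$ have the dimensions in \eqref{dec}. Since $\beta\mu=\mu^t\beta$ and $\mu\alpha=\alpha\mu^t$, both $\alpha$ and $\beta$ are block diagonal for this decomposition. The form $\beta$ is nondegenerate on each block with nonzero eigenvalue. So $z\in G_\ev\,\g c_\gamma$.
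\end{proof}

\begin{lem}\label{inj}
The map $f\mapsto\bar f$ is injective on $\cO^{\g g}$. In particular, $\cO^{\g g}$ is purely even.
\end{lem}

\begin{proof}
Choose $z\in\g c$ with $x_i\neq0$ and $x_i\neq y_j$ for all $i,j$. No nonzero odd element of $\g g$ commutes with $\mu(z)$, so the map $\g g_\od\to M_\od$, $\xi\mapsto\xi z$, is injective. Both spaces have dimension $2mn$. Hence $\g g_\od z=M_\od$ for all $z$ in a dense open subset of $M_\ev$.

Let $0\neq f\in\cO^{\g g}$, and let $f_r\in O\otimes\bigwedge^rM_\od^*$ be its lowest nonzero component in the odd variables. Suppose that $r\geq1$. For $\xi\in\g g_\od$, the component of degree $r-1$ of $\xi f$ at $z$ is, up to sign, the contraction of $f_r(z)$ with $\xi z$. So all contractions of $f_r(z)$ vanish for $z$ in a dense set. This gives $f_r=0$, a contradiction.
\end{proof}

\begin{lem}\label{der}
If $f\in\cO^{\g g}$, then $(2\partial_{x_i}+\partial_{y_j})(f|_{\g c})$ vanishes on the hyperplane $x_i=y_j$.
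\end{lem}

\begin{proof}
Let $z=(\alpha,\beta_\circ)\in\g c$ satisfy $x_i=y_j$. Set $U:=U_i\oplus U_j'$ and $\g k:=\g{osp}(U,\beta_\circ)\subset\g g$. The map $\mu(\,\cdot\,,\beta_\circ):\sS^2(U)\to\End(U)$ is injective and $\g k$-equivariant, and it sends the $\sS^2(U)$-component of $\alpha$ to a scalar. Hence $\g k$ annihilates $z$, and therefore the differential $df_z\in M^*$ is $\g k$-invariant. Its restriction to $\sS^2(U)\subset W$ is an even invariant supersymmetric form on $U$.

The even supersymmetric forms on $U$ form a two-dimensional space. The one with radical $U_j'$ is not invariant, because $\g k_\od$ does not preserve $U_j'$. So the invariant forms are the multiples of $\beta_\circ$, and the vectors $(\partial_{x_i}f(z),\partial_{y_j}f(z))$, for $f\in\cO^{\g g}$, all lie on one line. The invariant $\str\mu$ restricts to $\sum x_i-2\sum y_j$, so this line is spanned by $(1,-2)$.
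\end{proof}

\begin{prp}\label{chev}
Restriction to $\g c$ is an isomorphism of graded algebras $\cO^G\to\Lambda$, where $\cO$ is graded by order. The map $\sigma:\sS(\g g)^G\to\cO^G$ is surjective.
\end{prp}

\begin{proof}
The action of the scalar matrices in $G_\ev$ shows that an invariant of order $d$ lies in $\sP^d(W)\otimes\sS^d(W)$. So restriction preserves degrees. By Lemmas \ref{even}--\ref{der}, it embeds $\cO^G$ in $\Lambda$. It remains to show that $\sS(\g g)^G$ maps onto $\Lambda$.

The coefficients of the Berezinian $\operatorname{Ber}(1-tZ)$ are $G$-invariant polynomials in $Z\in\g g$. By \eqref{moment} they map to the $b_d$. Let $p>0$. The coefficients of the characteristic polynomial of the upper left $m\times m$ block of $Z$ are even and $G_\ev$-invariant. Their $p$-th powers are killed by every superderivation, so they are $G$-invariant, and they map to $\pm e_i(x)^p$. Now apply Theorem \ref{gen}.
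\end{proof}

\begin{thm}[Abstract Capelli theorem]\label{main}
Let $k$ be a field of characteristic different from $2$. For all $m,n,d\geq0$,
\[
\PD^d(W)^G=\check\rho\big(\U^d(\g g)^G\big).
\]
\end{thm}

\begin{proof}
The right hand side is contained in the left. Conversely, let $D\in\PD^d(W)^G$. By Proposition \ref{chev}, its symbol of order $d$ is $\sigma(F)$ for some $F\in\sS^d(\g g)^G$. By Lemma \ref{lift}, $D-\check\rho(\kappa^{-1}F)$ is an invariant operator of order less than $d$. We conclude by induction on $d$.
\end{proof}

\begin{rmk}\label{new}
Let $m,n\geq2$. All $b_d$ with $d\geq1$ vanish on the line where $x_1=x_2=y_1$ and the other coordinates are zero. In characteristic zero, the same is therefore true of every invariant symbol of positive order. In characteristic $p$, the symbol which restricts to $e_1(x)^p$ does not vanish on this line. So an invariant operator with this symbol is not the reduction of an invariant operator in characteristic zero.
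\end{rmk}

\begin{rmk}\label{two}
Theorem \ref{main} fails in characteristic $2$, already for $V=k$. In that case $\g g$ acts by zero on the line $\sS^2(V)$, so the image of $\check\rho$ consists of scalars, while the Euler operator is invariant.
\end{rmk}

\section{Invariants of the Lie superalgebra}\label{liesec}

In this section $p>2$. Let $\mathcal Z\subset\PD(W)$ be the central subalgebra generated by the $p$-th powers of the elements of $W_\ev^*$ and of the $\partial_w$ for $w\in W_\ev$. Its elements are $\g g$-invariant, and its associated graded algebra is $O^p$.

We use the following results of Levy \cite{Levy}, the last of which depends on a theorem of Skryabin. Let $H$ be a connected reductive group in good odd characteristic, with simply connected derived group and with a nondegenerate invariant symmetric form on its Lie algebra. For an involution of $H$, let $K$ be the identity component of the fixed group, and let $\g p$ be the $(-1)$-eigenspace in the Lie algebra. Then $k[\g p]^K$ is a polynomial ring in homogeneous generators, say $r$ of them, whose common zero set has pure codimension $r$. Moreover, $k[\g p]^{\operatorname{Lie}K}=k[\g p]^p\,k[\g p]^K$, and this is a free $k[\g p]^p$-module of rank $p^r$.

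We take $H=\mathrm{Sp}(2m)\times\mathrm{Spin}(2n)$, with the involution for which $K$ is a separable cover of $G_\ev$ and $\g p=M_\ev$. (If $n\leq1$, then $\GL(n)$ acts trivially on $M_\ev$ and we omit the second factor.) By Lemma \ref{even}, we obtain
\begin{equation}\label{levy}
O\text{ is flat over }A,\qquad O^{\g g_\ev}=O^p\otimes_{A^p}A .
\end{equation}

\begin{prp}\label{liesym}
We have $\cO^{\g g}=O^p\cdot\cO^G$.
\end{prp}

\begin{proof}
Let $f\in\cO^{\g g}$. By Lemma \ref{inj} and Proposition \ref{chev}, it suffices to show that $\bar f\in O^p\Lambda$. If $m\ell=0$, then $\Lambda=A$ and this follows from \eqref{levy}. Assume that $m\ell\neq0$.

\step1 Set $A':=A_{m-1,\ell-1}[s]$, which is an $A$-algebra by the substitution $x_1=y_1=s$. Let $\delta:A\to A'$ be $2\partial_{x_1}+\partial_{y_1}$ followed by this substitution. It is $A^p$-linear, with kernel $\Lambda$. By \eqref{levy}, the kernel of
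\[
1\otimes\delta:O^{\g g_\ev}\longrightarrow O^p\otimes_{A^p}A'
\]
is $O^p\Lambda$. The element $\gamma^p$ is a nonzerodivisor on $A'$, and hence on $O^p\otimes_{A^p}A'$. By Lemma \ref{even}, the ring $B:=k[G_\ev]\otimes k[\g c_\gamma]$ is faithfully flat over $O[\gamma^{-1}]$. So it is enough to prove that $(1\otimes\delta)\bar f$ vanishes in $B^p\otimes_{A^p}A'$.

\step2 Since $k[\g c_\gamma]$ is \'etale over $A$, we have $k[\g c_\gamma]^p\otimes_{A^p}A=k[\g c_\gamma]$. The spectrum of $k[\g c_\gamma]\otimes_AA'$ parametrizes a point of $\g c_\gamma$ together with a common root of the separable polynomials $\prod(t-x_i)$ and $\prod(t-y_j)$. Therefore
\[
B^p\otimes_{A^p}A=k[G_\ev]^p\otimes k[\g c_\gamma],\qquad
B^p\otimes_{A^p}A'=k[G_\ev]^p\otimes\prod_{i,j}k\big[\g c_\gamma\cap\{x_i=y_j\}\big].
\]
Under these identifications, $\bar f$ becomes the function $(g,z)\mapsto\bar f(gz)$. The $(i,j)$-component of $1\otimes\delta$ becomes $2\partial_{x_i}+\partial_{y_j}$ followed by restriction, because both maps are $B^p$-linear and they agree on $A$. For each $g\in G_\ev$ we have $g^{-1}f\in\cO^{\g g}$, so Lemma \ref{der} gives the required vanishing.
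\end{proof}

\begin{thm}\label{lie}
Let $k$ have characteristic $p>2$. For all $m,n,d\geq0$,
\[
\PD^d(W)^{\g g}=\sum_{j=0}^d\big(\mathcal Z\cap\PD^j(W)\big)\cdot\check\rho\big(\U^{d-j}(\g g)^G\big).
\]
In particular, $\PD(W)^{\g g}=\mathcal Z\cdot\check\rho(\mathbf Z(\g g))$.
\end{thm}

\begin{proof}
By Propositions \ref{liesym} and \ref{chev} and Lemma \ref{lift}, every element of the left hand side has the same symbol of order $d$ as an element of the right hand side. Subtract, and use induction on $d$.
\end{proof}

\section{Eigenvalue polynomials and the Sergeev--Veselov algebra}\label{eig}

Choose a basis of $V$ adapted to \eqref{dec}, in that order. Let $\g h$ be the diagonal subalgebra of $\g g$, with standard characters $\varepsilon_1,\dots,\varepsilon_{m+n}$, and let $\g b^-=\g h\oplus\g n^-$ be the lower triangular subalgebra. Let $\g a^*\subset\g h^*$ consist of the weights
\[
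\lambda=\sum_{i=1}^m2a_i\varepsilon_i+\sum_{j=1}^\ell a_j'(\varepsilon_{m+2j-1}+\varepsilon_{m+2j}).
\]
On $\g a^*$ we use the affine coordinates
\[
x_i:=a_i+\tfrac14(m-n+1-2i),\qquad y_j:=-\tfrac12a_j'-\tfrac14(m+n+2-4j).
\]

When $p>0$, the $\g h$-weights of $\sP(W)$ form a finite set, so they cannot determine a polynomial. We therefore use the following modules. For $r\in\{1,\dots,m,m+2,m+4,\dots,m+2\ell\}$, let $\Delta_r$ be the Berezinian of the generic form $\alpha\in W$ on the span of the first $r$ dual basis vectors. It is an even unit in a localization $\sP'$ of $\sP(W)$. Since $\g b^-$ preserves that span, $\Delta_r$ is a $\g b^-$-eigenvector of weight $-2\sum_{i\leq r}\pm\varepsilon_i$, with the plus sign exactly for $i\leq m$. These weights form a basis of $\g a^*$. So for each $\lambda\in\g a^*$ there is a unique formal product $v_\lambda=\prod\Delta_r^{\nu_r}$, with $\nu_r\in k$, of weight $-\lambda$. The Leibniz rule makes $\sP'v_\lambda$ a $\PD(W)$-module, in which $v_\lambda$ is a $\g b^-$-eigenvector.

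\begin{lem}\label{top}
Let $D\in\PD^d(W)^G$. There is a polynomial $c_D\in k[x,y]$ of degree at most $d$ such that $Dv_\lambda=c_D(\lambda)v_\lambda$ for all $\lambda\in\g a^*$. Its homogeneous part of degree $d$ is the restriction to $\g c$ of the symbol of order $d$ of $D$.
\end{lem}

\begin{proof}
By Theorem \ref{main}, $D=\check\rho(z)$ with $z\in\U^d(\g g)^G$. Since $z$ is invariant under the diagonal torus, $z\in z_{\g h}+\U(\g g)\g n^-$ with $z_{\g h}\in\U^d(\g h)$. Hence $c_D(\lambda)=z_{\g h}(-\lambda)$. The part of degree $d$ is the value of the symbol of $z$ at the functional $-\lambda$. Under the identification of Section \ref{not}, this functional is the matrix $\mu(z_0)$, where $z_0\in\g c$ has coordinates $(a,-a'/2)$. Now use \eqref{moment}.
\end{proof}

We call $c_D$ the \emph{eigenvalue polynomial} of $D$. The proof shows that $c_D(\lambda)$ is also the eigenvalue of $D$ on any $\g b^-$-eigenvector of weight $-\lambda$ in $\sP(W)$, as in \cite[Section 6]{SS}.

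Let $\Lambda^\natural\subset A$ consist of the polynomials $f$ which take the same value at
\[
(x_i,y_j)=(s+\tfrac12,s+\tfrac14)\quad\text{and}\quad(x_i,y_j)=(s-\tfrac12,s-\tfrac14),
\]
for all $i,j,s$ and all values of the other variables. In the variables $x_i$ and $-2y_j$, these are the equations which define the algebra $\Lambda^\natural_{m,\ell,1/2}$ of \cite{SV}.

\begin{thm}\label{HC}
Let $k$ be a field of characteristic different from $2$. The map $D\mapsto c_D$ is an algebra isomorphism $\PD(W)^G\to\Lambda^\natural$, and the degree of $c_D$ equals the order of $D$.
\end{thm}

\begin{proof}
\step1 Let $p=0$. The function $\lambda\mapsto z_{\g h}(-\lambda)$ is the usual Harish-Chandra image of the antipode of $z$. By the Harish-Chandra theorem for $\gl(m|n)$ \cite[Section 2.2]{CW}, it is a polynomial in the sums
\[
\sum_{i=1}^m\Big(\lambda_i+\frac{m-n+1}2-i\Big)^d-\sum_{j=1}^n\Big(-\lambda_{m+j}-\frac{m+n+1}2+j\Big)^d .
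\]
On $\g a^*$ such a sum is $\sum_i(2x_i)^d-\sum_j\big((2y_j+\frac12)^d+(2y_j-\frac12)^d\big)$ plus a constant. The pair $(x_i,y_j)$ contributes $-(2s)^d$ at both points in the definition of $\Lambda^\natural$. Hence $c_D\in\Lambda^\natural$.

\step2 Let $p>0$. The images under $\kappa^{-1}$ of the coefficients of the Berezinian are defined over $\mathbb Z[\frac12]$. By Step 1 and reduction modulo $p$, their eigenvalue polynomials lie in $\Lambda^\natural$. Next consider the $m\times m$ matrix with entries $E_{ab}^p-\delta_{ab}E_{ab}\in\U(\g g)$, where the $E_{ab}$ are matrix units. These entries are central, and they transform under $G_\ev$ by the Frobenius twist of the adjoint representation. So the sum of the principal $i\times i$ minors lies in $\U^{pi}(\g g)^G$. The entries with $a>b$ kill $v_\lambda$, so its eigenvalue polynomial is
\[
(-2)^i\,e_i(x_1^p-x_1,\dots,x_m^p-x_m).
\]
This lies in $\Lambda^\natural$, since it is invariant under translations by $\mathbb F_p$. By Lemma \ref{top}, Proposition \ref{chev} and Theorem \ref{gen}, the symbols of all these operators generate $\cO^G$. Hence the operators generate $\PD(W)^G$, and $c_D\in\Lambda^\natural$ for every $D$.

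\step3 If $f\in\Lambda^\natural$ has degree $d$, then the terms of degree $d-1$ in its difference equations say that the leading part of $f$ lies in $\Lambda$. So the associated graded map of $D\mapsto c_D$ is a map $\cO^G\to\operatorname{gr}\Lambda^\natural\subseteq\Lambda$. By Lemma \ref{top} and Proposition \ref{chev}, it is a bijection onto $\Lambda$. The theorem follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{CM}}\label{jets}

We degenerate the equations to the jets of a monomial ideal, and treat the latter by induction. The inductive step uses the following filtration.

\begin{lem}\label{hankel}
Let $S$ be a commutative ring, let $\g I\subset S[u]$ be an ideal containing a monic polynomial of degree $L$, and set $\cR:=\Sym_S(S[u]/\g I)$. For $e\geq0$ let $E=u^e+E_1u^{e-1}+\dots+E_e$ be generic, and let $S_e$ be the quotient of $S[E_1,\dots,E_e]$ by the coefficients of the remainders modulo $E$ of the elements of $\g I$. Set $\cR_e:=\Sym_{S_e}(S_e[u]/(E))$, an $\cR$-algebra which is a polynomial ring in $e$ variables over $S_e$. Then there are ideals
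\[
\cR=\cH_0\supseteq\cH_1\supseteq\dots\supseteq\cH_{L+1}=0
\]
such that $\cH_e/\cH_{e+1}\cong\cR_e$ as $\cR$-modules.
\end{lem}

\begin{proof}
\step1 Let $\la f\ra\in\cR$ be the class of $f\in S[u]$. Extend this notation $S$-linearly to several variables by $\la f_1(u_1)\cdots f_e(u_e)\ra:=\la f_1\ra\cdots\la f_e\ra$. Let $\Delta:=\det(u_i^{j-1})$, and set $[F]:=\la\Delta F\ra$ for $F\in S[u_1,\dots,u_e]$. Thus
\[
[f_1(u_1)\cdots f_e(u_e)]=\det\big(\la f_iu^{j-1}\ra\big)_{1\leq i,j\leq e}.
\]
Let $\cH_e$ be the ideal generated by these determinants. Expansion along the last column gives $\cH_{e+1}\subseteq\cH_e$. The determinant is an alternating multilinear function on $S[u]/\g I$, so $\cH_{L+1}=0$.

Identify $\Sigma:=S[E_1,\dots,E_e]$ with the ring of symmetric polynomials by $E=\prod(u-u_i)$. Let $F^\sharp\in\Sigma$ be the alternating sum of the permutations of $F$, divided by $\Delta$. The map $F\mapsto F^\sharp$ is $\Sigma$-linear. It induces an isomorphism $\bigwedge^eS[u]\to\Sigma$, because it sends the monomial basis to the Schur polynomials up to sign. If $F=\prod f_i(u_i)$, then $F^\sharp$ is the determinant of the coefficients of the remainders of the $f_i$ modulo $E$. We obtain a surjection of $\cR$-modules
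\[
\Theta:\cR\otimes_S\Sigma\longrightarrow\cH_e/\cH_{e+1},\qquad a\otimes F^\sharp\longmapsto a[F].
\]

\step2 The ring $\cR_e$ is the quotient of $\cR\otimes_S\Sigma$ by the ideal generated by two families: the elements $\la gE\ra:=\sum_{i=0}^e\la gu^{e-i}\ra\otimes E_i$, where $g\in S[u]$ and $E_0=1$, and the coefficients $c$ of the remainders of the elements $w\in\g I$. For the first family,
\[
\Theta\big(\la gE\ra F^\sharp\big)=\big\la g(u_{e+1})E(u_{e+1})\Delta F\big\ra=[\,F\,g(u_{e+1})\,]\in\cH_{e+1}.
\]
For the second, $c=F^\sharp$, where $F$ is obtained from $\prod u_i^{i-1}$ by replacing one factor by $w(u_i)$. Then $\Theta(c\phi)=[\phi F]=0$ for all $\phi\in\Sigma$, since $\la\,\cdot\,\ra$ kills the multiples of $w(u_i)$. So $\Theta$ induces a surjection $\cR_e\to\cH_e/\cH_{e+1}$.

\step3 The natural map $\cR\to\cR_e$ kills $\cH_{e+1}$ and sends $[F]$ to $F^\sharp\det(\la u^{i+j}\ra)_{0\leq i,j<e}$. Hence the composite $\cR_e\to\cH_e/\cH_{e+1}\to\cR_e$ is multiplication by this Hankel determinant. As a polynomial over $S_e$ in $\la1\ra,\dots,\la u^{e-1}\ra$, it contains $\la u^{e-1}\ra^e$ with coefficient $\pm1$. A polynomial with a unit coefficient is a nonzerodivisor, by McCoy's theorem. So the surjection of Step 2 is injective.
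\end{proof}

Let $\g m$ be a homogeneous ideal in a polynomial ring $k[z]=k[z_1,\dots,z_c]$. Let $q(u)$ be a generic monic polynomial of degree $L$, with coefficient ring $k[q]$, and let the $z_i(u)$ be generic polynomials of degree less than $L$. Define $\cR(\g m,L)$ to be the polynomial ring in the coefficients of $q$ and the $z_i(u)$, modulo the equations
\[
f(z(u))\equiv0\pmod{q(u)}\qquad(f\in\g m).
\]
Its fibre at $q=u^L$ is the ring of jets of $k[z]/\g m$. Its fibre at a separable $q$ is $(k[z]/\g m)^{\otimes L}$, by the Chinese remainder theorem. We use two gradings. In the first, $u$ has degree $1$, and $q(u)$ and the $z_i(u)$ are homogeneous of degree $L$, so that all variables have positive degree. The second is the degree in the coefficients of the $z_i(u)$. Its components are finitely generated $k[q]$-modules, and Hilbert functions of fibres refer to it.

Let $\g m_h\subset k[a_1,\dots,a_{2h},v_1,\dots,v_{2h}]$ be generated by the monomials
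\[
a_iv_i\quad(1\leq i\leq2h),\qquad w_j:=a_1a_3\cdots a_{2j-1}v_{2j}\quad(1\leq j\leq h),
\]
and set $d_h:=(2^{2h+1}+1)/3$.

\begin{lem}\label{monomial}
For all $h,L\geq0$, the ring $\cR(\g m_h,L)$ is Cohen--Macaulay of dimension $(2h+1)L$. Its fibre at $q=u^L$ is Cohen--Macaulay of dimension $2hL$ and multiplicity $d_h^L$.
\end{lem}

\begin{proof}
For a fixed monic $q\in k[u]$ of degree $L$, we have
\begin{equation}\label{pair}
\dim\big\{(a,v)\in(k[u]/(q))^2\ :\ av=0\big\}=L,
\end{equation}
because this set is the finite union, over the monic factorizations $q=q'q''$, of the subspaces $\{q'\mid a,\ q''\mid v\}$.

\step1 We prove the first assertion by induction on $h$, for all $L$ at once. For $h=0$ the ring is $k[q]$. Let $h\geq1$ and $\cR:=\cR(\g m_h,L)$. Let $S$ be the ring generated by all variables except the coefficients of $a_1$, subject to $a_iv_i\equiv0\pmod q$ for $i\geq2$. The remaining equations say that $a_1w\equiv0\pmod q$ for $w$ in the ideal
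\[
\g I:=(q,\ v_1,\ v_2,\ w_2/a_1,\ \dots,\ w_h/a_1)\subset S[u].
\]
Send $f\in S[u]/(q)$ to the coefficient of $u^{L-1}$ in the remainder of $fa_1$. This identifies $S[u]/(q)$ with the module of linear forms in the coefficients of $a_1$, and it gives $\cR=\Sym_S(S[u]/\g I)$. So Lemma \ref{hankel} applies.

\step2 Let $0\leq e\leq L$. In $S_e$ we have $q=EE'$, $v_1=Ev_1'$ and $v_2=Ev_2'$, where $E'$ is monic of degree $L-e$ and $v_1',v_2'$ have degree less than $L-e$. For $i\geq3$, replace $a_i$ and $v_i$ by their remainders and quotients on division by $E$. The congruences $a_iv_i\equiv0$ for $i\geq3$ and $w_j/a_1\equiv0$ for $j\geq2$, taken modulo $E$, involve only $E$ and the remainders. They define a copy of $\cR(\g m_{h-1},e)$.

Thus $S_e$ is obtained from $\cR(\g m_{h-1},e)$ in two stages. First we adjoin the coefficients of $E'$, $v_1'$, $v_2'$, $a_2$ and the $4h-4$ quotients, which are $(4h-1)(L-e)+L$ variables. Then we impose $a_iv_i/E\equiv0\pmod{E'}$ for $2\leq i\leq2h$, which are $(2h-1)(L-e)$ homogeneous equations of positive degree. The expected dimension is
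\[
(2h-1)e+(4h-1)(L-e)+L-(2h-1)(L-e)=(2h+1)L-e .
\]
The actual dimension is at most this number. Indeed, $(E,E')$ contributes $L$ parameters, $v_1'$ contributes $L-e$, and by \eqref{pair} each of the $2h-1$ pairs $(a_i,v_i)$ with $i\geq2$ contributes at most $L$. By the induction hypothesis, the equations form a regular sequence and $S_e$ is Cohen--Macaulay.

Hence $\cR_e$ is Cohen--Macaulay of dimension $(2h+1)L$. It is finite over $\cR$, since $E$ divides the monic polynomial $q$. By Lemma \ref{hankel}, $\cR$ is an iterated extension of graded Cohen--Macaulay modules of dimension $(2h+1)L$. This proves the first assertion.

\step3 By \eqref{pair}, the fibre at $q=u^L$ has dimension at most $2hL$. So the coefficients of $q$ form a regular sequence. The fibre is therefore Cohen--Macaulay of dimension $2hL$, and $\cR$ is free over $k[q]$. It follows that the fibre has the Hilbert function of $(k[a,v]/\g m_h)^{\otimes L}$.

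The multiplicity of $k[a,v]/\g m_h$ is the number of ways to choose one variable from each pair $\{a_i,v_i\}$ so that every $w_j$ is divisible by a chosen variable. There are $2^{2h-1}$ choices which contain $a_1$. The others consist of $v_1$, $v_2$ and a choice for $\g m_{h-1}$. Since $d_0=1$ and $d_h=2^{2h-1}+d_{h-1}$, the multiplicity is $d_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CM}]
Let $T_1$ and $I_1$ denote $T$ and $I$ for $L=1$.

\step1 Set $a_i:=\Omega_{i,i+1}$ for $1\leq i\leq2h$, and $a_0=a_{2h+1}=0$. Give each variable $a_i$ weight $2h+1$, the other entries of $\Omega$ above the diagonal weight $0$, and $v_i$ weight $-i$. Modulo the entries of weight $0$, the generator $\rho_i:=(\Omega v)_i$ of $I_1$ is $a_iv_{i+1}-a_{i-1}v_{i-1}$. Define elements of $I_1$ by
\[
g_1:=\rho_1,\qquad g_{j+1}:=a_1a_3\cdots a_{2j-1}\,\rho_{2j+1}+a_{2j}\,g_j\quad(1\leq j<h).
\]
By induction, $g_j$ equals $w_j$ modulo the entries of weight $0$. All these polynomials are homogeneous in $\Omega$ and linear in $v$, so their terms which involve an entry of weight $0$ have smaller weight than the other terms. Hence the part of highest weight of $\rho_{i+1}$ is $-a_iv_i$, and that of $g_j$ is $w_j$.

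Give each coefficient of an entry of $v(u)$ or $\Omega(u)$ the weight of that entry. Then the ideal $\operatorname{in}(I)$ of parts of highest weight contains the ideal $J$ generated by the coefficients, modulo $u^L$, of the generators of $\g m_h$. By Lemma \ref{monomial}, $T/J$ is Cohen--Macaulay of codimension $2hL$ and multiplicity $d_h^L$.

\step2 For $v\neq0$, the map $\Omega\mapsto\Omega v$ is onto the hyperplane $v^\perp$. So the equation $\Omega v=0$ defines a smooth irreducible subvariety of codimension $2h$ in $\mathbb P^{2h}\times\mathbb P^{h(2h+1)-1}$. It is the transverse zero locus of a section of $T^*\mathbb P^{2h}(2)\boxtimes\mathscr O(1)$. In terms of the hyperplane classes $\eta_1,\eta_2$, its class is the top Chern class
\[
\sum_{i=0}^{2h}(-\eta_1)^i(\eta_1+\eta_2)^{2h-i}.
\]
Both projective spaces have dimension at least $2h$. So the multiplicity of the corresponding affine cone is the sum of the coefficients of this class, namely $\sum_i(-1)^i2^{2h-i}=d_h$. Thus $T_1/I_1$ has a quotient of codimension $2h$ and multiplicity $d_h$.

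\step3 Apply upper semicontinuity of fibre dimension to the graded components of $\cR(I_1,L)$ over $k[q]$. It shows that the Hilbert function of $T/I$ is at least that of $(T_1/I_1)^{\otimes L}$. By Step 2, it is at least that of a ring of codimension $2hL$ and multiplicity $d_h^L$. The rings $T/I$ and $T/\operatorname{in}(I)$ have the same Hilbert function. Comparing with Step 1, we see that the submodule $\operatorname{in}(I)/J$ of $T/J$ has smaller dimension than $T/J$. Since $T/J$ is Cohen--Macaulay, this submodule is zero. So $T/\operatorname{in}(I)$ is Cohen--Macaulay of codimension $2hL$, and therefore so is $T/I$.
\end{proof}

\section{The Capelli problem for the other matrix series}\label{other}

Among the Jordan superalgebras of \cite{SSS1} there are four series of unbounded rank. Theorem \ref{main} covers the orthosymplectic one. The other three correspond to the following pairs.
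\begin{itemize}
\item[(i)] $W=J$, where $J$ is $\End(k^{m|n})$ or the queer associative superalgebra $Q(n)$, and $G=J^\times\times J^\times$ acts by left and right multiplication.
\item[(ii)] $W=\Pi\sS^2(V)$, where $V=k^{n|n}$ and $\Pi$ is the change of parity, and $G=\GL(V)$.
\end{itemize}

\begin{thm}
Let $k$ be a field of characteristic different from $2$, and let $\g g$ be the Lie superalgebra of $G$. In cases {\upshape(i)} and {\upshape(ii)}, $\PD^d(W)^G=\check\rho(\U^d(\g g)^G)$ for every $d\geq0$.
\end{thm}

\begin{proof}
(i) The supergroup $J^\times$ is open and dense in $J$. So a symbol invariant under right multiplication is determined by its restriction to $\{1\}\times J^*$. The symbol map of the left action, followed by this restriction, is the automorphism of $\sS(J)$ induced by $\xi\mapsto-\xi$. Hence the left action maps $\U^d(J)$ bijectively onto the right-invariant operators of order at most $d$. Now take invariants of the left factor.

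(ii) We follow Section \ref{cap}, with $\mu$ defined by the same formula. Write $V=\bigoplus_iU_i$ with $\dim U_i=1|1$, and let $\beta_\circ$ be an orthogonal sum of nondegenerate odd forms. Let $\g c$ consist of the pairs $(\alpha,\beta_\circ)$ with $\alpha$ an even element of $\bigoplus_i\Pi\sS^2(U_i)$. On $\g c$, the operator $\mu$ acts by $x_i$ and $-x_i$ on the even and odd parts of $U_i$.

The space $M_\ev$ consists of pairs of $n\times n$ matrices, and diagonalizing their product shows that $G_\ev\g c$ is dense. Since $\dim\g g_\od=2n^2=\dim M_\od$, the proof of Lemma \ref{inj} applies, using a point with $x_i+x_j\neq0$ for all $i,j$. So $\cO^G$ embeds in $k[x]^{S_n}$.

At a point $z$ with $x_1=-x_2\neq0$, the eigenspaces $U^\pm$ of $\mu(z)$ in $U_1\oplus U_2$ are isotropic and dually paired by $\beta_\circ$. The copy of $\gl(U^+)$ which preserves them and $\beta_\circ$ annihilates $z$. The vectors $\partial_{x_1},\partial_{x_2}$ lie in its submodule $\Pi(U^+\otimes U^-)\cong\End(U^+)$, on which the only invariant linear forms are the multiples of the supertrace. Comparing with $\str\mu=2\sum x_i$ as in Lemma \ref{der}, we find that $\cO^G$ embeds in
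\[
\Gamma:=\big\{f\in k[x]^{S_n}\ :\ \tfrac{d}{ds}f(s,-s,x_3,\dots,x_n)=0\big\}.
\]

Write $X(s)X(-s)=\sum c_{2j}s^{2j}$. As in Theorem \ref{gen}, $\Gamma$ is dual to the degree $n$ part of $R':=k[X_i:i\geq0]/(c_{2j}:j\neq0\text{ in }k)$. The homogeneous polynomials $X_0,c_2,\dots,c_{2N}$ have zero set $X_0=\dots=X_N=0$, so they form a regular sequence in any order. Hence $X_0$ is a nonzerodivisor in $R'$. In $R'[X_0^{-1}]$ set $H:=(X/X_0)^{1/2}$ and $\zeta:=X_0H(s)H(-s)$. Then
\[
X=\zeta\,H(s)/H(-s),
\]
the series $\zeta$ is even, and $\zeta'=0$ because $\zeta^2=X(s)X(-s)$. The proof of Theorem \ref{gen} now shows that $\Gamma$ is generated by the coefficients of $\prod_i(1-x_it)/(1+x_it)$ and, if $p>0$, by the $e_i(x)^p$. These are the restrictions of the invariants of $\g g$ used in Proposition \ref{chev}. We conclude as in Theorem \ref{main}.
\end{proof}

\end{document}
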